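\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vd}{\mathbf d}
\newcommand{\ve}{\mathbf e}
\newcommand{\vm}{\mathbf m}
\newcommand{\vs}{\mathbf s}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Lin}{\mathscr L}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}

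\begin{document}

\title[Schatten Class Toeplitz Operators on Siegel Domains]{A Short Proof of the
Schatten Class Criterion for Toeplitz Operators on Homogeneous Siegel Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Math Subject Classification 2020:} Primary: 32A36; Secondary:
32M10, 47B10, 47B35.}

\begin{abstract}
In this paper we give a short proof of the theorem of Calzi and Peloso on
Schatten class Toeplitz operators between weighted Bergman spaces on a
homogeneous Siegel domain. All exponents $0<p<\infty$ are treated at once, with
no use of atomic decomposition, off-diagonal estimates, or interpolation. The
proof also removes a restriction on the weights which the original theorem
imposes for $p<1$.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we return to the question of when a Toeplitz operator between two
weighted Bergman spaces on a homogeneous Siegel domain belongs to the Schatten
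class $\Lin^p$. We begin with the model case.

A positive measure $\mu$ on the unit disc $U$ defines the Toeplitz operator
\[
T_\mu f(z)=\int_U f(w)(1-z\overline w)^{-2}\dd\mu(w)
\]
on the Bergman space of $U$. Divide $U$ into cells $Q_j$ of comparable
hyperbolic size. Luecking~\cite{Luecking} proved that, for $0<p<\infty$, the
operator $T_\mu$ is in $\Lin^p$ exactly when the ratios
$\mu(Q_j)/\mathrm{Area}(Q_j)$ form a sequence in $\ell^p$. The delicate point is
necessity for $p<1$. His method is to pass to a sparse family of cells and to
show that the diagonal of a certain matrix dominates its off-diagonal part. For
versions of the criterion on bounded symmetric domains and on tubes over
symmetric cones, cf.~\cite{Zhu,NanaSehba,Sehba}.

Now let $D$ be a homogeneous Siegel domain. Calzi and Peloso~\cite{CP} consider
the operators
\[
T_{\mu,\vs'}\colon A^{2,2}_{\vs}(D)\to A^{2,2}_{\vb+\vd-\vs'-\vs''}(D),
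\qquad T_{\mu,\vs'}f=\int_D B^{\vs'}_w f(w)\dd\mu(w),
\]
where $\mu$ is complex and $\vs,\vs',\vs''$ are three vector parameters (the
notation is explained below). Their main result on Schatten
classes,~\cite[Theorem 4.8]{CP}, says that a weighted $L^p$ condition on the
function $w\mapsto\abs{\mu}(B(w,1))$ implies $T_{\mu,\vs'}\in\Lin^p$. The
converse is obtained for positive $\mu$, provided that $p\geq1$ or $\vs=\vs''$.
In each implication they separate small and large $p$. Besides Luecking's
method, they use atomic decomposition, integral estimates and Kor\'anyi's lemma
for the kernels, a Carleson embedding theorem, and complex interpolation.

We prove this theorem in full, and without the proviso
(Theorem~\ref{teo:main}). Everything is reduced to the embedding $J$ of a
Bergman space into $L^2(\sigma)$, for a positive measure $\sigma$, and there are
three observations.
\begin{itemize}
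\item $J$ factors through a direct sum of restriction operators, one for each
cell. Each of them is a product of as many Hilbert--Schmidt operators as we
wish. This bounds every Schatten norm of $J$ from above.
\item If $\sigma$ has mass $1$ on each of $N$ cells and vanishes elsewhere, then
$\norm J_2^2=cN$, while $\norm J_\infty\leq C$ and $\norm J_1\leq CN$ by the
upper bound. So the number of singular values above a fixed threshold is at
least a fixed multiple of $N$. This bounds every Schatten norm from below.
\item In Paley--Wiener coordinates, $T_{\mu,\vs'}$ is built from two such
embeddings. For $\mu\geq0$, after a cut-off in frequency, it is similar to a
positive operator $J^*J$. H\"older's inequality then gives sufficiency, and
Weyl's inequality gives necessity.
\end{itemize}

The closest earlier argument known to us is due to El-Fallah and El
Ibbaoui~\cite[Section 4]{EE}, who treat positive Toeplitz operators on one
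Bergman space of a planar domain. They already avoid off-diagonal estimates, and
the device of dividing the measure by its mass on each cell appears in their
work. They prove upper and lower bounds separately in the convex and in the
concave case, by means of the inequalities of Jensen and Rotfel'd and the
exponential decay of local eigenvalues. Here these four arguments are replaced
by Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the second of which follows from
the first. Local restriction operators are also used by Li, Long, and
Wang~\cite{LLW} on convex domains of finite type; for necessity they obtain
diagonal dominance by a random selection.

Some other ideas are borrowed as well. Composing restrictions to nested sets is
the usual way of exploiting the nuclearity of spaces of holomorphic functions
(cf.~\cite{Pietsch}). Counting eigenvalues by comparing two traces goes back at
least to Landau~\cite{Landau}. That a similarity cannot decrease the Schatten
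norms of a positive operator is a familiar consequence of Weyl's inequality
(cf.~\cite[Chapter 8]{Simon}). The idea of differentiating the kernel in order
to obtain suitable test functions is taken from~\cite[Lemma 4.5]{CP}. No result
of~\cite{CP} is assumed, and we do not discuss the results of that paper on
mixed-norm spaces.

The paper is arranged as follows. Sections~\ref{sec:domains}
and~\ref{sec:spaces} describe the domains and the function spaces. The only
facts about them which we quote are the classical properties (F1)--(F4).
Section~\ref{sec:Toeplitz} contains the theorem and its proof. In
Section~\ref{sec:Cesaro} we recover the corresponding criterion for
Ces\`aro-type operators. Section~\ref{sec:Schatten} lists the textbook
properties (S1)--(S4) of Schatten classes that we use.

\section{Homogeneous Siegel Domains of Type II}\label{sec:domains}

Let $E$ be a complex and $F\neq\{0\}$ a real Hilbert space, both of finite
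dimension. Let $\Omega\subseteq F$ be an open convex cone containing no line,
with open dual cone $\Omega'\subseteq F'$. Let $\Phi\colon E\times E\to F_\C$ be
hermitian, linear in the first variable, and such that
$\Phi(\zeta)\coloneqq\Phi(\zeta,\zeta)\in\overline\Omega\setminus\{0\}$ for
$\zeta\neq0$. The associated Siegel domain is
\[
D\coloneqq\{w=(\zeta,z)\in E\times F_\C\colon
\rho(w)\coloneqq\Ima z-\Phi(\zeta)\in\Omega\}.
\]
We assume that $D$ is homogeneous, and we use the conventions of~\cite{CPbook}.
Thus a triangular group $T_+$ acts simply transitively on $\Omega$ and, by
transposition, on $\Omega'$. Its positive characters $\Delta^\va$, $\va\in\R^r$,
where $r$ is the rank of $\Omega$, are carried by these actions to the
generalized power functions $\Delta^\va_\Omega$ and $\Delta^\va_{\Omega'}$. The
structure constants of $D$ are vectors
\[
\vm,\vm'\in\N^r,\qquad \vb\in(-\infty,0]^r,\qquad
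\vd=-(1,\dots,1)-\tfrac12(\vm+\vm').
\]
Inequalities between vectors are meant to hold in every coordinate. We set
\[
\delta^\va\coloneqq\Delta^\va_\Omega\circ\rho,\qquad
\mathrm d\nu_{\Omega'}\coloneqq\Delta^\vd_{\Omega'}(\lambda)\dd\lambda,\qquad
\mathrm d\nu_D\coloneqq\delta^{\vb+2\vd}(w)\dd w .
\]
We write $B(w,R)$ for the open balls of the Bergman distance; they are
relatively compact in $D$. For the following facts, cf.~\cite{Gindikin}
and~\cite[Chapter 2]{CPbook}.

\begin{itemize}
\item[(F1)] Each $\Delta_\Omega^\va$ extends to a zero-free holomorphic function
on $\Omega+iF$. If $\va>\frac12\vm'$, there is $c_\va>0$ such that
\[
\int_{\Omega'}e^{-2\langle\lambda,h\rangle}\Delta^\va_{\Omega'}(\lambda)
\dd\nu_{\Omega'}(\lambda)=c_\va\Delta_\Omega^{-\va}(h)\qquad(h\in\Omega+iF).
\]
\item[(F2)] There is $\ve>\mathbf 0$ such that $\Delta^\ve_{\Omega'}$ is a
polynomial. One may take the product of the basic relative invariants of
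$\Omega'$ (cf.~\cite{Ishi}).
\item[(F3)] For $w=(\zeta,z)$ and $w'=(\zeta',z')$ in $D$, put
\[
B^\va_{w'}(w)\coloneqq
\Delta^\va_\Omega\Big(\frac{z-\overline{z'}}{2i}-\Phi(\zeta,\zeta')\Big),
\qquad\text{so that } B^\va_w(w)=\delta^\va(w).
\]
There is a transitive group $G$ of affine biholomorphisms of $D$, preserving
$\nu_D$ and the Bergman distance, such that $B^\va_{gw'}(gw)/B^\va_{w'}(w)$ is a
positive number which depends only on $g\in G$ and $\va$.
\end{itemize}

The constants implicit in $\lesssim$ and $\approx$ may depend on $D$ and on the
exponents and radii involved, but never on points, functions, or measures. For
$\va\in\R^r$ and $q,R\in(0,\infty)$ we have
\begin{gather}
\delta^\va(w')\approx\delta^\va(w)\approx\abs{B^\va_w(w')}
\qquad\text{for } w'\in B(w,1),\label{eq:local}\\
\abs{\varphi(w)}^q\lesssim\int_{B(w,R)}\abs\varphi^q\dd\nu_D
\qquad\text{for }\varphi\in\delta^\va\Hol(B(w,R)).\label{eq:mean}
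\end{gather}
Indeed, by (F3) it is enough to consider one fixed $w$. Then~\eqref{eq:local}
holds by compactness, and~\eqref{eq:mean} follows from the sub-mean value
property on a small Euclidean ball.

Choose a maximal family $(w_j)_{j\in\N}$ of points of $D$ with mutual distances
at least $1/2$. Comparison of volumes shows that the number of the $w_j$ in a
ball of radius $2$ is uniformly bounded. In particular, the balls $B(w_j,1)$
have bounded overlap. Assigning each point to the first of its nearest $w_j$, we
get a Borel partition of $D$ into \emph{cells} $Q_j$ with
\[
B(w_j,1/4)\subseteq Q_j\subseteq B(w_j,1/2).
\]
For a Radon measure $\mu$ on $D$ and $p\in(0,\infty]$, put
\[
M_1(\mu)(w)\coloneqq\abs\mu(B(w,1)),\qquad
[\mu]_p\coloneqq\norm{(\abs\mu(Q_j))_j}_{\ell^p}.
\]
If $w\in Q_j$, then $B(w,1)$ contains $Q_j$ and is covered by the cells $Q_i$
with $w_i\in B(w_j,2)$. Since $\nu_D(Q_j)\approx1$, it follows that
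\begin{equation}\label{eq:discrete}
[\mu]_p\approx\norm{M_1(\mu)}_{L^p(\nu_D)}.
\end{equation}

\section{Function Spaces}\label{sec:spaces}

In this section we realize all the Bergman spaces $A^{2,2}_\vs(D)$ on one
Hilbert space.

\begin{deff}
For $p\in(0,\infty)$ and $\vs\in\R^r$, let $L^{p,p}_\vs(D)$ be the space of
measurable $f$ with $\norm{\delta^{\vs-(\vb+\vd)/p}f}_{L^p(\nu_D)}<\infty$, and
let $A^{p,p}_\vs(D)\coloneqq L^{p,p}_\vs(D)\cap\Hol(D)$. We call $\alpha\in\R^r$
\emph{admissible} if $\alpha+\frac12(\vb+\vd)>\frac14\vm$, and then write
\[
H_\alpha\coloneqq A^{2,2}_{\alpha+(\vb+\vd)/2}(D)
=\{f\in\Hol(D)\colon\delta^\alpha f\in L^2(\nu_D)\}.
\]
\end{deff}

By Fubini's theorem, these are the spaces which carry the same names
in~\cite{CP}. The admissible vectors form a convex set and satisfy
$\alpha>\frac14\vm'$, so (F1) applies to the sum of any two of them. We quote
one more fact (cf.~\cite[Proposition 3.11 and Remark 3.12]{CPbook}).
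\begin{itemize}
\item[(F4)] For admissible $\alpha$, the reproducing kernel of $H_\alpha$ is a
positive multiple of $B^{-2\alpha}$.
\end{itemize}

For $\lambda\in\Omega'$, let $\nu_\lambda$ be the Gaussian probability measure
on $E$ with density proportional to $e^{-2\langle\lambda,\Phi(\omega)\rangle}$.
The Fock space $\Hol(E)\cap L^2(\nu_\lambda)$ has reproducing kernel
$e^{2\langle\lambda,\Phi(\omega,\zeta)\rangle}$. Let $\Hs$ be the Hilbert space
of the functions $u(\lambda,\omega)$ on $\Omega'\times E$ which are square
integrable for $\mathrm d\nu_\lambda(\omega)\dd\nu_{\Omega'}(\lambda)$ and
holomorphic in $\omega$ for almost every $\lambda$. For admissible $\alpha$ and
$w=(\zeta,z)\in D$, define
\[
k^\alpha_w(\lambda,\omega)\coloneqq\Delta^\alpha_{\Omega'}(\lambda)\,
e^{\langle\lambda,-i\overline z+2\Phi(\omega,\zeta)\rangle}.
\]
Integrating first in $\omega$ and using (F1), we find that $k^\alpha_w\in\Hs$,
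with
\begin{equation}\label{eq:normk}
\norm{k^\alpha_w}^2=c_{2\alpha}\delta^{-2\alpha}(w),
\end{equation}
and that, for $u\in\Hs$,
\begin{equation}\label{eq:F}
\Fc_\alpha u(w)\coloneqq\langle u\,|\,k^\alpha_w\rangle
=\int_{\Omega'}u(\lambda,\zeta)e^{i\langle\lambda,z\rangle}
\Delta^\alpha_{\Omega'}(\lambda)\dd\nu_{\Omega'}(\lambda).
\end{equation}
The integral of the absolute value is at most $\norm u\norm{k^\alpha_w}$.

The next statement is a form of the classical Paley--Wiener theorem
(cf.~\cite{Gindikin,CPbook}). Here and later we use the following consequence of
Cauchy's formula and Fubini's theorem: if an integrand depends holomorphically
on a parameter, and the integral of its absolute value is locally bounded in
that parameter, then one may differentiate under the integral sign.

\begin{prop}\label{prop:PW}
Let $\alpha,\beta$ be admissible, and let $\Box$ be the differential operator
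$\Delta^\ve_{\Omega'}(-i\partial_z)$. Then:
\begin{enumerate}
\item $\Fc_\alpha k^\beta_w=c_{\alpha+\beta}B_w^{-\alpha-\beta}$ for every
$w\in D$;
\item $\Fc_\alpha$ is a positive multiple of a unitary operator of $\Hs$ onto
$H_\alpha$;
\item $\Box\Fc_\alpha=\Fc_{\alpha+\ve}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), insert $k^\beta_w$ in~\eqref{eq:F} and apply (F1). For (3),
differentiate~\eqref{eq:F} under the integral sign.

To prove (2), suppose that $\Fc_\alpha u=0$. Injectivity of the Fourier
transform in the variable $\Rea z$ gives $u(\,\cdot\,,\zeta)=0$ almost
everywhere, for each $\zeta$. Letting $\zeta$ run through a countable dense set,
we get $u=0$. Thus $(k^\alpha_w)_{w\in D}$ is total in $\Hs$. By (F4),
$(B^{-2\alpha}_w)_{w\in D}$ is total in $H_\alpha$, and by (1) the two families
have proportional Gram matrices. Hence
$k^\alpha_w\mapsto c_{2\alpha}B^{-2\alpha}_w$ extends to a multiple of a unitary
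operator. This extension is $\Fc_\alpha$, by (1) and the continuity of point
evaluations.
\end{proof}

\section{Toeplitz Operators}\label{sec:Toeplitz}

In this section we prove the main theorem. We write $s_0(A)\geq s_1(A)\geq\cdots$
for the singular values of an operator $A$, and $\norm A_p$ for its quasi-norm
in $\Lin^p$ (cf.~Section~\ref{sec:Schatten}).

\begin{deff}
For a complex Radon measure $\mu$ on $D$ and $\vs'\in\R^r$, set
\[
T_{\mu,\vs'}f(w)\coloneqq\int_DB^{\vs'}_{w'}(w)f(w')\dd\mu(w').
\]
We say that $T_{\mu,\vs'}f$ is defined if the integral converges absolutely for
every $w\in D$.
\end{deff}

\begin{teo}\label{teo:main}
Let $p\in(0,\infty)$, let $\mu$ be a complex Radon measure on $D$, and let
$\vs,\vs',\vs''\in\R^r$ be such that each of $\vs$, $\vs''$, and
$\vb+\vd-\vs'-\vs''$ is $>\frac14\vm$. Of the two statements
\begin{enumerate}
\item $T_{\mu,\vs'}$ is defined on $A^{2,2}_\vs(D)$ and belongs to
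$\Lin^p\big(A^{2,2}_\vs(D);A^{2,2}_{\vb+\vd-\vs'-\vs''}(D)\big)$,
\item $M_1(\mu)\in L^{p,p}_{(1+1/p)(\vb+\vd)-\vs-\vs''}(D)$,
\end{enumerate}
the second implies the first. If $\mu$ is positive, they are equivalent, and the
two quasi-norms are comparable.
\end{teo}

This contains~\cite[Theorem 4.8]{CP}, in which the implication
(1)$\implies$(2) for $p<1$ requires $\vs=\vs''$.

The proof rests on two lemmas. In both, $\alpha$ is admissible, $\sigma$ is a
positive Radon measure on $D$, and
\[
J^\sigma_\alpha\colon\Hs\to L^2(\sigma),\qquad
J^\sigma_\alpha u\coloneqq\delta^\alpha\Fc_\alpha u .
\]

\begin{lem}\label{lem:upper}
If $p\in(0,\infty]$ and $[\sigma]_p<\infty$, then $J^\sigma_\alpha$ is bounded
and $\norm{J^\sigma_\alpha}_{2p}^2\lesssim[\sigma]_p$.
\end{lem}

\begin{proof}
Fix a positive integer $N\geq1/p$, and put $R_l\coloneqq1-\frac{l}{2N}$ for
$l=0,\dots,N$. Let $X_{j,l}$ be the Hilbert space of the functions in
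$\delta^\alpha\Hol(B(w_j,R_l))$ which are square integrable for $\nu_D$. The
restriction operator $A_j\colon X_{j,0}\to L^2(Q_j,\sigma)$ is the product of
the $N$ restrictions
\[
X_{j,0}\to X_{j,1}\to\dots\to X_{j,N-1}\to L^2(Q_j,\sigma).
\]
By~\eqref{eq:mean}, evaluation at a point of $B(w_j,R_{l+1})$ has norm
$\lesssim1$ on $X_{j,l}$. In other words, an orthonormal basis $(\varphi_n)$ of
$X_{j,l}$ satisfies $\sum_n\abs{\varphi_n}^2\lesssim1$ on that ball. Integrate
this inequality, recalling that $Q_j\subseteq B(w_j,R_N)$. We find that the
Hilbert--Schmidt norm of the last arrow is $\lesssim\sigma(Q_j)^{1/2}$, and that
those of the other arrows are $\lesssim1$, uniformly in $j$. By H\"older's
inequality (S2),
\[
\norm{A_j}_{2p}\leq\norm{A_j}_{2/N}\lesssim\sigma(Q_j)^{1/2}.
\]
Let $V\colon\Hs\to\bigoplus_jX_{j,0}$ send $u$ to the family of the restrictions
of $\delta^\alpha\Fc_\alpha u$ to the balls $B(w_j,1)$. It is bounded, by
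Proposition~\ref{prop:PW}(2) and the bounded overlap of these balls. Since
$L^2(\sigma)=\bigoplus_jL^2(Q_j,\sigma)$ and
$J^\sigma_\alpha=\big(\bigoplus_jA_j\big)V$, the lemma follows from (S1).
\end{proof}

\begin{lem}\label{lem:lower}
There are an integer $L\geq1$ and $\varepsilon>0$, depending only on $D$ and
$\alpha$, with the following property. If $J^\sigma_\alpha$ is bounded,
$k\in\N$, and $\sigma(Q_j)\geq t>0$ for at least $Lk+1$ indices $j$, then
\[
s_k(J^\sigma_\alpha)^2\geq\varepsilon t.
\]
Consequently, $[\sigma]_p\lesssim\norm{J^\sigma_\alpha}_{2p}^2$ for every
$p\in(0,\infty)$.
\end{lem}

\begin{proof}
Let $I$ be a set of $N\coloneqq Lk+1$ such indices, and put
\[
\sigma'\coloneqq\sum_{j\in I}\frac{\chi_{Q_j}}{\sigma(Q_j)}\,\sigma,\qquad
J\coloneqq J^{\sigma'}_\alpha .
\]
Lemma~\ref{lem:upper}, with $p=\infty$ and with $p=1/2$, gives
$\norm J_\infty\leq C$ and $\norm J_1\leq CN$, where $C$ depends only on $D$ and
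$\alpha$. By Parseval's identity and~\eqref{eq:normk},
\[
\norm J_2^2=\int_D\delta^{2\alpha}(w)\norm{k^\alpha_w}^2\dd\sigma'(w)=cN,
\qquad c\coloneqq c_{2\alpha}.
\]
Therefore,
\[
cN=\sum_{n<k}s_n(J)^2+\sum_{n\geq k}s_n(J)^2\leq C^2k+CN\,s_k(J).
\]
Choose $L\geq2C^2/c$. Then $C^2k\leq cN/2$, so that $s_k(J)\geq c/(2C)$. Since
$\sigma\geq t\sigma'$, we have $\norm{J^\sigma_\alpha u}^2\geq t\norm{Ju}^2$ for
every $u$. By~\eqref{eq:maxmin}, the first assertion holds with
$\varepsilon\coloneqq c^2/(4C^2)$.

Now arrange any finitely many of the numbers $\sigma(Q_j)$ as
$a_0\geq a_1\geq\cdots$, followed by zeros. Then
\[
\sum_na_n^p\leq L\sum_ka_{Lk}^p
\leq L\varepsilon^{-p}\sum_ks_k(J^\sigma_\alpha)^{2p},
\]
which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Write $T\coloneqq T_{\mu,\vs'}$. The vectors
\[
\alpha\coloneqq\vs-\tfrac12(\vb+\vd),\quad
\beta\coloneqq\vs''-\tfrac12(\vb+\vd),\quad
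\gamma\coloneqq-\vs'-\beta,\quad
\tau\coloneqq\tfrac12(\alpha+\beta)
\]
are admissible, and the two spaces in (1) are $H_\alpha$ and $H_\gamma$. Put
$\sigma\coloneqq\delta^{-\alpha-\beta}\abs\mu$, and omit the superscript
$\sigma$ from the operators $J$. By~\eqref{eq:local} and~\eqref{eq:discrete},
the quasi-norm in (2) is
\[
\norm{\delta^{-\alpha-\beta}M_1(\mu)}_{L^p(\nu_D)}
\approx\norm{M_1(\sigma)}_{L^p(\nu_D)}\approx[\sigma]_p .
\]
By Proposition~\ref{prop:PW}(1), for $u\in\Hs$ and $w\in D$,
\begin{equation}\label{eq:T}
c_{\beta+\gamma}\,T\Fc_\alpha u(w)
=\int_D\Fc_\alpha u(w')\,\Fc_\gamma k^\beta_{w'}(w)\dd\mu(w')
=\int_D\Fc_\alpha u\;\overline{\Fc_\beta k^\gamma_w}\dd\mu,
\end{equation}
the three integrands being the same.

\smallskip
(2)$\implies$(1). Write $\mu=\theta\abs\mu$ with $\abs\theta=1$. Since
$[\sigma]_\infty<\infty$, the operators $J_\alpha$ and $J_\beta$ are bounded, by
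Lemma~\ref{lem:upper}. So the last integral in~\eqref{eq:T} converges
absolutely, and equals
$\langle\theta J_\alpha u\,|\,J_\beta k^\gamma_w\rangle_{L^2(\sigma)}$. This
means that
\begin{equation}\label{eq:factor}
c_{\beta+\gamma}\,T\Fc_\alpha=\Fc_\gamma J_\beta^*\theta J_\alpha .
\end{equation}
By Proposition~\ref{prop:PW}(2), H\"older's inequality, and
Lemma~\ref{lem:upper},
\[
\norm T_p\lesssim\norm{J_\beta}_{2p}\norm{J_\alpha}_{2p}\lesssim[\sigma]_p .
\]

\smallskip
(1)$\implies$(2). Let $\mu$ be positive, and put
$S\coloneqq c_{\beta+\gamma}\Fc_\gamma^{-1}T\Fc_\alpha$. This is an operator on
$\Hs$ with $\norm S_p\approx\norm T_p$.

\textsc{Step I.} We check that $[\sigma]_\infty<\infty$. We would like to test
$T$ on $B^{\vs'}_w$, but this function need not lie in $H_\alpha$, so we first
differentiate. The function
\[
w\mapsto\sup_{\norm u\leq1}
\int_D\abs{\Fc_\alpha u}\,\abs{\Fc_\beta k^\gamma_w}\dd\mu
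\]
is finite everywhere, because for each $w$ the linear mapping
$u\mapsto\Fc_\alpha u\,\overline{\Fc_\beta k^\gamma_w}$ of $\Hs$ into $L^1(\mu)$
has closed graph. It is lower semi-continuous, by Fatou's lemma. By Baire's
theorem, it is then locally bounded on a dense open set $D_0\subseteq D$.

Choose $N\in\N$ so large that, with $\eta\coloneqq\beta+\gamma+N\ve$, the vector
$\eta-\alpha$ is admissible. The left-hand side of~\eqref{eq:T} is
$\Fc_\gamma Su(w)$, and on $D_0$ we may apply $\Box^N$ under the integral sign.
By Proposition~\ref{prop:PW}(3), this replaces $\gamma$ with
$\gamma+N\ve=\eta-\beta$, so that
\[
\langle Su\,|\,k^{\eta-\beta}_w\rangle
=\int_D\Fc_\alpha u\;\overline{\Fc_\beta k^{\eta-\beta}_w}\dd\mu
\qquad(u\in\Hs,\ w\in D_0).
\]
Taking $u=k^{\eta-\alpha}_w$ and using~\eqref{eq:normk}, we get
\[
c_\eta^2\int_D\abs{B^{-\eta}_w}^2\dd\mu
\leq\norm S_\infty\norm{k^{\eta-\alpha}_w}\norm{k^{\eta-\beta}_w}
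\lesssim\norm S_\infty\,\delta^{\alpha+\beta-2\eta}(w).
\]
By~\eqref{eq:local}, $\sigma(B(w,1))\lesssim\norm S_\infty$ for $w\in D_0$. Each
cell contains a point $w\in D_0$, and then lies in $B(w,1)$. Hence
$[\sigma]_\infty<\infty$.

It follows that $J_\alpha$, $J_\beta$, and $J_\tau$ are bounded. Moreover, the
proof of~\eqref{eq:factor} used only $[\sigma]_\infty<\infty$, so that
$S=J_\beta^*J_\alpha$.

\textsc{Step II.} Let $K\subseteq\Omega'$ be compact, and let $P$ be the
orthogonal projector of $\Hs$ given by multiplication by $\chi_K(\lambda)$.
Multiplication by $\Delta_{\Omega'}^{(\beta-\alpha)/2}(\lambda)$ is a bounded,
invertible, self-adjoint operator $\Lambda$ on $P\Hs$. By~\eqref{eq:F},
$\Fc_\alpha\Lambda=\Fc_\tau=\Fc_\beta\Lambda^{-1}$ on $P\Hs$. Thus, for
$u,v\in P\Hs$,
\[
\langle S\Lambda u\,|\,\Lambda^{-1}v\rangle
=\int_D\Fc_\tau u\;\overline{\Fc_\tau v}\dd\mu
=\langle J_\tau u\,|\,J_\tau v\rangle_{L^2(\sigma)},
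\]
that is,
\[
\Lambda^{-1}(PSP)\Lambda=(J_\tau P)^*(J_\tau P)\qquad\text{on }P\Hs .
\]
The positive operator on the right is therefore compact, and its eigenvalues are
those of $PSP$, with the same multiplicities. Weyl's inequality (S3) gives
\[
\norm{J_\tau P}_{2p}^2\leq\norm{PSP}_p\leq\norm S_p .
\]
As $K$ runs through a sequence increasing to $\Omega'$, the operators $J_\tau P$
converge strongly to $J_\tau$. By Lemma~\ref{lem:lower} and (S4),
\[
[\sigma]_p\lesssim\norm{J_\tau}_{2p}^2\leq\norm S_p\approx\norm T_p .\qedhere
\]
\end{proof}

\section{Ces\`aro-type Operators}\label{sec:Cesaro}

In this section we note that the two lemmas also settle the case of
Ces\`aro-type operators. Let $\mathcal D$ be one of the Riemann--Liouville
differential operators of $\Omega$, and let $g\in\Hol(D)$. The Ces\`aro-type
operator $\mathcal C_g$ of~\cite{NanaSehba,CP} is defined, modulo the kernel of
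$\mathcal D$, by $\mathcal D(\mathcal C_gf)=f\,\mathcal Dg$. The norm of
$\mathcal C_gf$ in the target space is by definition a weighted Bergman norm of
$f\,\mathcal Dg$. So the question concerns multiplication by $h=\mathcal Dg$.

\begin{teo}
Let $p\in(0,\infty)$, $\vs_1>\frac14\vm$, $\vs_2\in\R^r$, and $h\in\Hol(D)$.
Multiplication by $h$ belongs to
$\Lin^p\big(A^{2,2}_{\vs_1}(D);A^{2,2}_{\vs_2}(D)\big)$ if and only if
$h\in A^{p,p}_{\vs_2-\vs_1+(\vb+\vd)/p}(D)$.
\end{teo}

For $h=\mathcal Dg$, this is~\cite[Theorem 5.6]{CP}, up to a shift in the index
$\vs_2$.

\begin{proof}
Put $\alpha\coloneqq\vs_1-\frac12(\vb+\vd)$,
$\varphi\coloneqq\delta^{\vs_2-\vs_1}h$, and
$\sigma\coloneqq\abs\varphi^2\nu_D$. Then
$\norm{h\,\Fc_\alpha u}_{A^{2,2}_{\vs_2}(D)}=\norm{J^\sigma_\alpha u}$ for every
$u\in\Hs$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, multiplication by $h$
is in $\Lin^p$ if and only if $[\sigma]_{p/2}<\infty$. Now~\eqref{eq:mean} gives
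\[
\abs\varphi^2\lesssim M_1(\sigma)\qquad\text{and}\qquad
\sigma(Q_j)^{p/2}\lesssim\sup_{Q_j}\abs\varphi^p
\lesssim\int_{B(w_j,1)}\abs\varphi^p\dd\nu_D .
\]
By~\eqref{eq:discrete} and bounded overlap, $[\sigma]_{p/2}<\infty$ is thus
equivalent to $\varphi\in L^p(\nu_D)$, which is the stated condition on $h$.
\end{proof}

\section{Schatten Classes}\label{sec:Schatten}

In this section we state the operator theory used above. For a bounded operator
$A$ between Hilbert spaces and $k\in\N=\{0,1,\dots\}$, put
\begin{equation}\label{eq:maxmin}
s_k(A)\coloneqq\sup_{\dim W=k+1}\ \min_{u\in W,\ \norm u=1}\norm{Au},
\end{equation}
where $W$ runs through the subspaces of the domain, and $\sup\emptyset=0$. The
operator $A$ is compact if and only if $s_k(A)\to0$, and then the non-zero
$s_k(A)$ are the non-zero eigenvalues of $(A^*A)^{1/2}$. For $p\in(0,\infty]$ we
put $\norm A_p\coloneqq\norm{(s_k(A))_k}_{\ell^p}$, and $\Lin^p$ is the class of
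the $A$ for which this is finite. Thus $\norm A_\infty$ is the operator norm and
$\norm A_2$ is the Hilbert--Schmidt norm.

\begin{itemize}
\item[(S1)] $\norm A_p$ is a decreasing function of $p$, and
\[
\norm{A^*}_p=\norm A_p,\qquad\norm{A^*A}_p=\norm A_{2p}^2,\qquad
\norm[\Big]{\bigoplus\nolimits_jA_j}_p=\norm[\big]{(\norm{A_j}_p)_j}_{\ell^p}.
\]
\item[(S2)] (H\"older's inequality.) If $p,p_1,p_2\in(0,\infty]$ and
$\frac1p=\frac1{p_1}+\frac1{p_2}$, then
$\norm{A_1A_2}_p\leq\norm{A_1}_{p_1}\norm{A_2}_{p_2}$.
\item[(S3)] (Weyl's inequality.) If $A$ is a compact operator on a Hilbert
space, and $(\lambda_k)$ are its non-zero eigenvalues, repeated according to
algebraic multiplicity, then $\sum_k\abs{\lambda_k}^p\leq\norm A_p^p$ for every
$p\in(0,\infty)$.
\item[(S4)] If $A_n\to A$ strongly, then $\norm A_p\leq\liminf_n\norm{A_n}_p$.
\end{itemize}

Property (S1) follows from the singular value decomposition. Property (S2)
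follows from Horn's inequality
$\sum_ks_k(A_1A_2)^p\leq\sum_ks_k(A_1)^ps_k(A_2)^p$, which holds for every
$p>0$. For this inequality and for (S3), see~\cite[Chapter II, \S\S\,3--4]{GK}.
Finally, strong convergence is uniform on the unit sphere of a
finite-dimensional subspace. Hence~\eqref{eq:maxmin} gives
$s_k(A)\leq\liminf_ns_k(A_n)$, and (S4) follows from Fatou's lemma.

\end{document}
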